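\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}

\title[A triple cover obstructing surjectivity]
{A triple cover obstructing the surjectivity of spectral morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Ng\^o conjectured that every spectral datum on a projective manifold
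comes from a Higgs bundle. He, Liu and Zhang disproved this for
$\operatorname{GL}_r$, with examples of dimension at least $9$ and rank at most
$44$. We give a short proof of their theorem. It rests on one explicit triple
cover of affine three-space, for which the obstruction is the Riemann--Roch
formula on a quadruple line.

The same proof gives counterexamples in every dimension $n\geq 3$ and every rank
$r\geq 3$. This range is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties and manifolds below are complex.

\subsection{Motivation}

A Higgs bundle on a projective manifold $X$ is a vector bundle $\sE$ together
with a linear map $\theta\colon\sE\to\sE\otimes\Omega^1_X$ such that
$\theta\wedge\theta=0$. If $\sE$ has rank $r$, the coefficients of the
characteristic polynomial of $\theta$ give a point of
$\bigoplus_{k=1}^rH^0(X,\Sym^k\Omega_X^1)$. On a curve, every point of this space
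is obtained in this way; see \cite{Hitchin,BNR}.

In higher dimension the components of $\theta$ commute, so the characteristic
polynomial splits into linear factors at each point of $X$. The tuples of
coefficients with this property are called \emph{spectral data}, and they form
the \emph{spectral base} $S_X^r$. For $s\in S_X^r$, let $\mathcal H_X^r(s)$ be the
set of isomorphism classes of rank $r$ Higgs bundles with spectral datum $s$. It
is the fibre over $s$ of the \emph{spectral morphism}, which Chen and Ng\^o
expected to be surjective.

\begin{conjecture}[{\cite[Conjecture 5.2]{CN}}, for $\operatorname{GL}_r$]
\label{conj}
For every projective manifold $X$, every $r$ and every $s\in S_X^r$, the set
$\mathcal H_X^r(s)$ is non-empty.
\end{conjecture}

The following is known.
\begin{itemize}
\item The conjecture holds on surfaces. This is due to Chen and Ng\^o \cite{CN}
for generically regular data, and to Song and Sun \cite{SongSun} in general.
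\item It holds in rank two, by He and Liu \cite{HeLiu}.
\item It holds on $K$-trivial varieties, by Patel and Weissmann \cite{PW}, and
for cyclic spectral data, by Sun \cite{Sun}.
\item It is false in general, by He, Liu and Zhang \cite[Theorem 1.2]{HLZ}. In
each dimension $n\geq 9$ they find a generically regular counterexample of some
rank between $3$ and $44$. They point out that the conjecture might survive in low
rank or low dimension.
\end{itemize}

\subsection{Main result}

We reprove the theorem of He, Liu and Zhang, in the following stronger form.

\begin{theorem}\label{thm:main}
For all integers $n\geq 3$ and $r\geq 3$, there are a projective manifold $X$ of
dimension $n$ and a generically regular spectral datum $s\in S_X^r$ with
$\mathcal H_X^r(s)=\emptyset$. In particular, Conjecture~\ref{conj} is false.
\end{theorem}

By \cite{SongSun} and \cite{HeLiu}, neither bound can be lowered. The paper
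\cite{HLZ} also contains separate results on $\operatorname{SL}_2$-Higgs bundles
and on semistable Higgs bundles, which we do not discuss.

\subsection{Strategy and organization}

The plan of finding a local obstruction and then placing it on a projective
manifold is that of \cite{HLZ}. There the obstruction is a cone with no rank one
maximal Cohen--Macaulay module, modelled on examples of Ma \cite{Ma}. To establish
this property one computes the class group by a Lefschetz theorem, rules out each
class by a cohomology calculation, and passes to the completion by a theorem of
Flenner.

We replace the cone by an explicit smooth threefold $Y$, with a proper morphism
$p\colon Y\to\A^3$ of degree three which contracts a single curve
$\ell\cong\PP^1$. Only two numbers matter: $K_Y\cdot\ell=1$, and $\chi(\OO_C)=-1$
for a quadruple structure $C$ on $\ell$. A Higgs bundle with spectral cover $Y$
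would give a line bundle $\sL$ near $\ell$ such that both $\sL$ and
$K_Y\otimes\sL^{-1}$ have vanishing $H^1$. But one of these has degree at most
zero on $\ell$, and hence negative Euler characteristic on $C$. The argument sees
only the degree of $\sL$, so no class group has to be computed or compared with
that of a completion.

It remains to map $Y$ to the cotangent bundle and to compactify. Here we borrow
three ideas from \cite[\S\S\,3--4]{HLZ}: to differentiate a function divisible by
the equation of the branch divisor, to pull back the differential of an elliptic
curve, and to remove poles by a Kawamata covering. In \cite{HLZ} they are applied
to the product of the cone with an affine space and an elliptic curve, which
raises the dimension and may double the rank. We need neither factor. A dimension
count gives a function $F$ on $Y$ itself for which the form $dF/\sqrt{1+F^3}$
serves both purposes. We then compactify only the symmetric functions of its
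branches, so the spectral cover need not be followed through the construction.

Contractible rational curves in threefolds glued from two charts go back to Laufer
\cite{Laufer}; see \cite{Stevens} for later examples, including those of Ando. The
link between Cohen--Macaulay direct images and the vanishing of $H^1$ for a bundle
and its dual is familiar from flops \cite[\S\,3.2]{VdB}. Three-dimensional cones
without maximal Cohen--Macaulay modules of any rank appear in the recent preprints
\cite{Anghel} (for graded modules) and \cite{LChen,OpenAI}. No result of these
papers, or of \cite{HLZ}, is used in our proof.

Section~\ref{sec:prelim} lists the standard facts that we need.
Section~\ref{sec:local} constructs $Y$ and a spectral datum on a ball in $\C^3$
that comes from no Higgs bundle. Section~\ref{sec:global} transfers it to a
projective manifold and proves Theorem~\ref{thm:main}.

\subsection*{Conventions}
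A \emph{ball} is an open ball in $\C^n=\A^n$ centred at $0$. Over a ball, all
sheaves and bundles are holomorphic. We write $K_Y$ for the canonical bundle of a
manifold $Y$, and $\sigma_k$ for the $k$th elementary symmetric polynomial.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral data}\label{ss:data}

Let $X$ be a connected complex manifold. A \emph{spectral datum} of rank $r$ on
$X$ is a tuple $s=(s_1,\dots,s_r)$, with $s_k\in H^0(X,\Sym^k\Omega^1_X)$, such
that for each $q\in X$ there are $\alpha_1,\dots,\alpha_r\in T_q^*X$ with
\[
s_k(q)=\sigma_k(\alpha_1,\dots,\alpha_r)\qquad(1\leq k\leq r).
\]
The $\alpha_i$ are unique up to order, and we call them the \emph{roots} of $s$ at
$q$. The datum is \emph{generically regular} if its roots are distinct at a general
point. The existence of roots is a Zariski closed condition on $s(q)$, and their
distinctness is Zariski open. Hence, for a tuple of holomorphic symmetric
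differentials, being a generically regular spectral datum can be checked on any
non-empty open subset of $X$.

A Higgs bundle $(\sE,\theta)$ \emph{realizes} $s$ if, at each point, the roots of
$s$ are the joint eigenvalues of $\theta$, counted with multiplicity. For
projective $X$, these Higgs bundles are the members of $\mathcal H^r_X(s)$.

\subsection{Coherent cohomology}

We use three classical facts.
\begin{itemize}
\item[(A)] Let $\sF$ be a vector bundle on a manifold $M$, and let $Z\subset M$ be
a closed analytic subset of codimension at least $d$. Then
$H^i(M,\sF)\to H^i(M\setminus Z,\sF)$ is bijective for $i\leq d-2$ and injective
for $i=d-1$ \cite{Scheja}. The case $i=0$ is Hartogs' theorem.
\item[(B)] If $M$ has a proper holomorphic map to a ball with fibres of dimension
at most one, then $H^2(M,\sF)=0$ for every coherent sheaf $\sF$. Indeed, the second
direct image of $\sF$ vanishes, and Cartan's Theorem~B applies to the other direct
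images.
\item[(C)] If $p\colon M\to M'$ is a finite surjective map of connected manifolds
and $K_{M'}$ is trivial, then $p_*(K_M\otimes\sL^{-1})\cong(p_*\sL)^\vee$ for every
line bundle $\sL$ on $M$. This is duality for a finite flat map.
\end{itemize}

\subsection{Kawamata coverings}

The next lemma is \cite[Theorem 17]{Kawamata}. We recall the construction, because
we need the covering to be \'etale over a given point.

\begin{lemma}\label{lem:kawamata}
Let $D$ be a simple normal crossing divisor on a projective manifold $M$, let
$o\in M\setminus D$, and let $m\geq1$. There is a finite surjective morphism
$\tau\colon X\to M$ from a projective manifold which is \'etale over $o$ and has
ramification index $m$ along each component of $\tau^{-1}(D)$.
\end{lemma}

\begin{proof}
Let $n=\dim M$, and choose a divisor $A$ such that $mA-D_i$ is very ample for each
component $D_i$ of $D$. For general $H_{i1},\dots,H_{in}\in|mA-D_i|$, the divisor
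$D'=D+\sum H_{ij}$ has simple normal crossings and misses $o$. Take rational
functions with divisors $D_i+H_{ij}-mA$, and let $X$ be the normalization of $M$ in
the field generated by their $m$th roots. Each point of $D_i$ lies outside some
$H_{ij}$. So, locally in the analytic topology, $X$ is obtained by extracting an
$m$th root of the equation of each component of $D'$. All the assertions follow.
\end{proof}

\section{The local example}\label{sec:local}

\subsection{A triple cover from a net of plane quartics}

Let $[x:y:z]$ be coordinates on $\PP^2$, let $(a,b)$ be coordinates on $\A^2$, and
put $P=[0:0:1]$. Define
\[
Q=x^4+z^3(ax+by)+ay^3(y+z),\qquad
Y_1=\{Q=0\}\subset(\PP^2\setminus\{P\})\times\A^2 .
\]
The equations $Q=\partial Q/\partial a=\partial Q/\partial b=0$ force $x=y=0$, so
$Y_1$ is a smooth threefold. For $z=1$ we have
$Q=x(a+x^3)+y\bigl(b+ay^2(y+1)\bigr)$. When $(x,y)\neq(0,0)$, each solution of
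$Q=0$ is therefore given, for a unique $u$, by
\begin{equation}\label{eq:chart}
a=uy-x^3,\qquad b=-ux-ay^2(y+1).
\end{equation}
Let $Y_2=\A^3$, with coordinates $(x,y,u)$. Glue $Y_2$ to $Y_1$ along
$\{(x,y)\neq(0,0)\}$ by \eqref{eq:chart}. The result is a smooth threefold $Y$ with
regular functions $a,b$ and a morphism $\rho\colon Y\to\PP^2$, such that
$Y_1=\rho^{-1}(\PP^2\setminus\{P\})$ and $Y_2=\rho^{-1}(\{z\neq0\})$. It is
irreducible, since $Y\setminus Y_2$ is a surface.

The complement of $Y_1$ is the $u$-axis of $Y_2$, which has codimension two. Hence
adjunction on $Y_1$ gives
\begin{equation}\label{eq:K}
K_Y\cong\rho^*\OO_{\PP^2}(1).
\end{equation}

We need a third function on $Y$. Put $N=a^2x^2-abxy+b^2y^2$, so that
$(ax+by)N=a^3x^3+b^3y^3$. Then
\[
NQ=x^3\,(a^3z^3+xN)+y^3\,\bigl(b^3z^3+a(y+z)N\bigr).
\]
Thus the two equations
\begin{equation}\label{eq:c}
y^3c=a^3z^3+xN,\qquad -x^3c=b^3z^3+a(y+z)N
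\end{equation}
define the same rational function $c$ on $Y$. It is regular on $Y_1$, and so on $Y$
by Hartogs' theorem. Multiplying the first equation by $ax+by$ and using $Q=0$, we
get
\begin{equation}\label{eq:line}
(ax+by)\,c=b^3x-a^4(y+z).
\end{equation}
Geometrically, a general quartic of the net has a flex at $P$, and $c$ is the
projection from the remaining point in which it meets the flex tangent. We set
\[
p=(a,b,c)\colon Y\longrightarrow\A^3 .
\]

\begin{lemma}\label{lem:p}
The morphism $p$ is proper, and it is finite of degree three over
$\A^3\setminus\{0\}$. The reduced fibre $\ell=p^{-1}(0)$ is mapped isomorphically by
$\rho$ onto the line $\{x=0\}$.
\end{lemma}

\begin{proof}
On $Y_2$ we have $y^3c=(uy-x^3)^3+xN$, and $N$ has degree at most two in $u$. So
$c$ is a monic cubic in $u$ with coefficients in $\C[x,y]$, and $c=u^3$ when $x=0$.
It follows that $(\rho,p)\colon Y\to\PP^2\times\A^3$ is finite over $\{z\neq0\}$.
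Over $\PP^2\setminus\{P\}$ it is a closed embedding. Hence $p$ is proper.

The set $\{a=b=0\}$ is the union of two curves. One is the $u$-axis of $Y_2$, on
which $c=u^3$. The other is given by $x=a=b=0$ in $Y_1$ and by $x=u=0$ in $Y_2$. It
maps isomorphically onto $\{x=0\}$, and $c$ vanishes on it. This proves the claim
about $\ell$, and shows that the fibre over $(0,0,c)$ has exactly three points when
$c\neq0$.

Now fix $(a,b,c)$ with $(a,b)\neq(0,0)$. Its fibre lies in $Y_1$, so we may view it
as a subset of $\PP^2$. It lies on the line \eqref{eq:line} and satisfies both cubic
equations \eqref{eq:c}. We show that one of these does not hold identically on the
line.

If $a=0$, the line passes through $P$, where the second equation fails. If
$a\neq0$, then \eqref{eq:line} expresses $z$ as a linear form in $x,y$. Suppose that
the first equation holds on the whole line. Then
\[
xN-cy^3=a^2x^3-ab\,x^2y+b^2xy^2-cy^3
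\]
is the cube of a linear form. Its first three coefficients give $(ab)^2=3a^2b^2$.
So $b=0$, and then $c=0$. But in that case the line is $y+z=0$ and the cubic is
$az^3+x^3=0$, which does not contain it.

Thus every fibre other than $\ell$ has at most three points, and some have exactly
three. This proves the lemma.
\end{proof}

\subsection{The obstruction}

Let $C\subset Y$ be the scheme-theoretic closure of the subscheme $\{a=b=0\}$ of
$Y_1$. It is supported on $\ell$.

\begin{lemma}\label{lem:chi}
For every line bundle $\sL$ on a neighbourhood of $\ell$,
\[
\chi(C,\sL|_C)=4\deg(\sL|_\ell)-1 .
\]
\end{lemma}

\begin{proof}
The morphism $\rho$ maps $C$ to the plane quartic $C_0=\{x^4=0\}$, isomorphically
away from $P$. By \eqref{eq:chart}, the coordinate ring of $C\cap Y_2$ is the
subring of $\C[x,y^{\pm1}]/(x^4)$ generated by $x$, $y$ and $u=x^3/y$. It has the
basis $1,x,x^2,x^3/y$ over $\C[y]$, while the corresponding ring for $C_0$ has the
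basis $1,x,x^2,x^3$. So $\rho_*\OO_C/\OO_{C_0}$ has length one. A plane quartic has
arithmetic genus three, whence $\chi(\OO_C)=-2+1=-1$. Since $C$ has multiplicity
four along $\ell$, the formula follows from Riemann--Roch.
\end{proof}

For a ball $U\subset\A^3$, write $Y_U=p^{-1}(U)$ and $U^*=U\setminus\{0\}$.

\begin{proposition}\label{prop:obstruction}
Let $U$ be a ball and let $\sL$ be a line bundle on $Y_U$. Then the vector bundle
$(p_*\sL)|_{U^*}$ does not extend to a vector bundle on $U$.
\end{proposition}

\begin{proof}
Suppose that it extends to a vector bundle $\sE$. By (C), the same is true for
$K_Y\otimes\sL^{-1}$, with $\sE^\vee$ in place of $\sE$. By \eqref{eq:K}, the
degrees of $\sL$ and $K_Y\otimes\sL^{-1}$ on $\ell$ add up to $1$. We may therefore
assume that $\deg(\sL|_\ell)\leq0$. Then $H^1(C,\sL|_C)\neq0$ by
Lemma~\ref{lem:chi}.

On the other hand, (A) applied to $\ell\subset Y_U$ and to $\{0\}\subset U$ gives
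\[
H^1(Y_U,\sL)\hookrightarrow H^1(Y_U\setminus\ell,\sL)
=H^1(U^*,\sE)=H^1(U,\sE)=0,
\]
where the first equality holds because $p$ is finite over $U^*$. By (B), applied to
the kernel of $\sL\to\sL|_C$, the map $H^1(Y_U,\sL)\to H^1(C,\sL|_C)$ is
surjective. This is a contradiction.
\end{proof}

\subsection{From the triple cover to a spectral datum}

Let $\Delta\subset\A^3$ be the image of the zero divisor of the Jacobian of $p$. By
Lemma~\ref{lem:p}, it is a hypersurface through $0$. Let $\delta$ be its reduced
equation.

\begin{lemma}\label{lem:F}
There are a regular function $F$ on $Y$ vanishing on $\ell$, a ball $U$, and an
algebraic subset $\Gamma\subset\A^3$ of dimension at most one containing $0$, such
that
\[
\omega=\frac{dF}{\sqrt{1+F^3}}
\]
is a holomorphic section of $p^*\Omega^1_U$ on $Y_U$, and the induced map
$f\colon Y_U\to T^*U$ is a closed embedding over $U\setminus\Gamma$.
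\end{lemma}

\begin{proof}
We take $F=\delta g$, with $g$ a regular function on $Y$ to be chosen. Then $F$
vanishes on $\ell$. Since $p$ is proper, $|F|<1$ on $Y_U$ for a small ball $U$, and
we use the principal branch of the square root.

\smallskip
\noindent\emph{Step 1: $\omega$ is a holomorphic section of $p^*\Omega_U^1$.}
Put $Z=\Sing\Delta\cup\{0\}$, and let $q\in\Delta\setminus Z$. Choose analytic
coordinates $(\delta,\xi_1,\xi_2)$ at $q$. Near $q$ the cover is branched only along
the smooth divisor $\{\delta=0\}$. So at each point of $p^{-1}(q)$ there are
coordinates $(t,\xi_1,\xi_2)$ with $\delta=t^e$ for some $e\geq1$. In these
coordinates,
\begin{equation}\label{eq:dF}
dF=\Bigl(g+\frac te\,\frac{\partial g}{\partial t}\Bigr)d\delta
+\delta\sum_{j=1}^2\frac{\partial g}{\partial\xi_j}\,d\xi_j .
\end{equation}
Thus $dF$ is a regular section of $p^*\Omega^1_{\A^3}$ outside $p^{-1}(Z)$. This set
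has codimension at least two, so Hartogs' theorem applies.

\smallskip
\noindent\emph{Step 2: the choice of $g$.}
The variety $Y\setminus\ell$ is finite over $\A^3\setminus\{0\}$, hence
quasi-affine. Embed it in an affine space, and let $V$ be the space of restrictions
of polynomials of degree at most three. Its elements extend to $Y$, and their
$1$-jets at any two distinct points of $Y\setminus\ell$ can be prescribed freely.
Call a point $q\in\A^3\setminus Z$ \emph{bad} for $g\in V$ if one of the following
holds:
\begin{itemize}
\item[(i)] $q\notin\Delta$, and two of the three values of $d(\delta g)$ in
$T_q^*\A^3$ are linearly dependent;
\item[(ii)] $q\in\Delta$, and $g$ does not embed the scheme $p^{-1}(q)$ in $\A^1$.
Equivalently, $g$ takes the same value at two points of $p^{-1}(q)$, or
$\partial g/\partial t$ vanishes at a point of $p^{-1}(q)$ with $e>1$.
\end{itemize}
Dependent pairs have codimension two in $\C^3\times\C^3$. So for fixed $q$, the
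functions $g$ satisfying (i) form a subset of codimension two in $V$. Those
satisfying (ii) form a finite union of hyperplanes. As $\dim\Delta=2$, the
constructible set of pairs $(g,q)$ with $q$ bad for $g$ has dimension at most
$\dim V+1$. For general $g$, the bad points therefore form a set of dimension at
most one. Fix such a $g$, and let $\Gamma$ be the union of $Z$ and the closure of
this set.

\smallskip
\noindent\emph{Step 3: $f$ is an embedding over $U\setminus\Gamma$.}
Since $f$ is proper, it suffices to show that it is injective and immersive at the
points of $p^{-1}(q)$, for each $q\in U\setminus\Gamma$. If $q\notin\Delta$, then
$p$ is \'etale over $q$. The three values of $\omega$ are non-zero multiples of
pairwise independent covectors, so they are distinct.

If $q\in\Delta$, let $h$ be the coefficient of $d\delta$ in $\omega$. Since
$\sqrt{1+F^3}\equiv1$ modulo $t^2$, formula \eqref{eq:dF} gives
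\[
h=g\quad\text{and}\quad
\frac{\partial h}{\partial t}=\Bigl(1+\frac1e\Bigr)\frac{\partial g}{\partial t}
\qquad\text{at the points of }p^{-1}(q).
\]
As (ii) fails, $h$ separates these points, and $(h,\xi_1,\xi_2)$ are local
coordinates at those with $e>1$. At the others $p$ is \'etale.
\end{proof}

Over $U\setminus\Delta$, let $s_k$ be the $k$th elementary symmetric function of the
three values of $\omega$. Since $p$ is proper, $s_k$ is locally bounded near
$\Delta$, and so it extends holomorphically to $U$. By Lemma~\ref{lem:F},
\[
s_Y=(s_1,s_2,s_3)
\]
is a generically regular spectral datum on $U$. The proof of the next statement is
the usual spectral construction \cite{BNR,CN}, carried out in codimension one;
compare \cite[\S\,2.4]{HLZ}.

\begin{theorem}\label{thm:local}
No Higgs bundle on a neighbourhood of $0$ realizes $s_Y$.
\end{theorem}

\begin{proof}
Suppose that $(\sE,\theta)$ does. Shrinking $U$, we may assume that it is defined on
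$U$. The Higgs field makes $\sE$ a module over $\Sym T_U$. In other words, $\sE$ is
the direct image of a coherent sheaf $\sF$ on $T^*U$ whose support is finite over
$U$.

Over $U\setminus(\Delta\cup\Gamma)$, the joint eigenvalues of $\theta$ are the three
distinct values of $\omega$, so there $\sF$ is a line bundle on $f(Y_U)$. Since
$\sE$ has no torsion, the ideal of $f(Y_U)$ annihilates $\sF$ over all of
$U\setminus\Gamma$, where $f$ is a closed embedding. Over $U\setminus\Gamma$ we thus
have $\sE=p_*f^*\sF$, and $f^*\sF$ is torsion-free of rank one.

The sheaf $\sL=(f^*\sF)^{\vee\vee}$ is reflexive of rank one on the manifold $Y_U$,
so it is a line bundle. It agrees with $f^*\sF$ outside a subset of codimension at
least two. Over $U^*$, the natural map $\sE\to p_*\sL$ is therefore a map of vector
bundles which is bijective in codimension one, hence bijective. This contradicts
Proposition~\ref{prop:obstruction}.
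\end{proof}

\section{Projective examples}\label{sec:global}

\subsection{From local to global}

The square root in the definition of $\omega$ makes it the pullback of a holomorphic
form on an elliptic curve. This is what allows us to compactify.

\begin{proposition}\label{prop:global}
Let $s$ be a generically regular spectral datum of rank $r$ on a ball
$U\subset\A^n$. Suppose that on some non-empty connected open subset of $U$ its
roots are
\[
dF_1/G_1,\ \dots,\ dF_r/G_r,\qquad G_i^2=1+F_i^3\neq0,
\]
where $F_i$ and $G_i$ are holomorphic functions, algebraic over $\C(\A^n)$. Then
there are a projective manifold $X$ of dimension $n$ and a generically regular datum
in $S^r_X$ whose analytic germ at some point is isomorphic to the germ of $s$ at $0$.
\end{proposition}

\begin{proof}
Let $L$ be the finite extension of $\C(\A^n)$ generated by the $F_i$ and $G_i$. It
is closed under partial derivatives, so it contains the coefficients of
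$s_1,\dots,s_r$ in the standard coordinates. Let $K\subset L$ be the field that these
coefficients generate over $\C(\A^n)$. Its elements are meromorphic on all of $U$.

\smallskip
\noindent\emph{Step 1: $s$ becomes rational.}
We argue as Artin and Mazur do in \cite{AM}. Let $M$ be the normalization of $\PP^n$
in $K$. An element of $K$ that is integral over $\C[\A^n]$ is holomorphic on $U$.
These elements define a holomorphic section $j\colon U\to M$ of $M\to\PP^n$. Its
image is a locally closed analytic subset of dimension $n$, and a normal variety is
analytically irreducible at each point \cite{Zariski}. So $j$ is an open embedding.

The $s_k$ are now rational symmetric differentials on $M$, regular at the smooth
point $o=j(0)$. By resolution of singularities, we can modify $M$ away from $o$ so
that it is smooth and projective, and the poles of the $s_k$ lie on a simple normal
crossing divisor $D$ with $o\notin D$.

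\smallskip
\noindent\emph{Step 2: $s$ becomes regular.}
Let $\tau\colon X\to M$ be given by Lemma~\ref{lem:kawamata}, with $m=[L:K]!$. Let
$X'$ be the normalization of $X$ in a compositum of $\C(X)$ and $L$ over $K$.
Abhyankar's lemma \cite[Tag 0BRM]{Stacks} says that, in residue characteristic zero,
ramification of index $e$ disappears after a base change whose ramification index is
divisible by $e$. Every ramification index of $L/K$ divides $m$. Hence $X'\to X$ is
\'etale over the generic point of each component of $\tau^{-1}(D)$.

Each pair $(F_i,G_i)$ defines a rational map from $X'$ to the projective elliptic
curve with affine equation $w^2=1+v^3$. This map is a morphism in codimension one,
and $dF_i/G_i$ is the pullback of the holomorphic form $dv/w$. So the pullback of
$s_k$ to $X'$, which equals $\sigma_k(dF_1/G_1,\dots,dF_r/G_r)$, is regular in
codimension one. Regularity can be tested on an \'etale cover, so $\tau^*s_k$ has no
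pole along $\tau^{-1}(D)$. It is therefore regular on $X$.

Since $\tau$ is \'etale over $o$, the germ of $\tau^*s$ at a point of $\tau^{-1}(o)$
is isomorphic to the germ of $s$ at $0$. By \S\,\ref{ss:data}, it follows that
$\tau^*s$ is a generically regular spectral datum on $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose first that $n=r=3$. On a small open subset of $U\setminus\Delta$, the roots
of $s_Y$ are $dF_i/\sqrt{1+F_i^3}$, where $F_1,F_2,F_3$ are the branches of the
algebraic function $F$. Proposition~\ref{prop:global} gives a generically regular
datum on a projective threefold which has the germ of $s_Y$ at some point. By
Theorem~\ref{thm:local}, no Higgs bundle realizes it.

Next let $n=3$ and $r>3$. Choose distinct non-zero constants
$\lambda_4,\dots,\lambda_r$, none of which is the coefficient of $da$ in a root of
$s_Y$ at $0$. Put $F_i=\lambda_ia$ for $4\leq i\leq r$. After shrinking $U$, adjoin
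the holomorphic forms $dF_i/\sqrt{1+F_i^3}$ to the roots of $s_Y$. This gives a
generically regular datum of rank $r$ on $U$, to which
Proposition~\ref{prop:global} applies.

Suppose that a Higgs bundle $(\sE,\theta)$ realizes this datum near $0$. The
characteristic polynomial of $\theta_a=\theta(\partial/\partial a)$ is the product of
a cubic $\Phi$, coming from $s_Y$, and a factor which is coprime to $\Phi$ at $0$. So
near $0$ the kernel of $\Phi(\theta_a)$ is a direct summand of $\sE$ of rank three.
It is preserved by $\theta$ and realizes $s_Y$, contrary to
Theorem~\ref{thm:local}.

Finally, let $n>3$. Take a three-dimensional example $(X,s)$ of rank $r$, and pull
$s$ back to $X\times\PP^{n-3}$. The pullback is generically regular. A Higgs bundle
realizing it would restrict, on a slice $X\times\{\mathrm{pt}\}$, to a Higgs bundle
realizing $s$. So there is none. \qed

\end{document}
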